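\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\sph}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Even triangulations with prescribed symmetric representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every representation of the fundamental group of a closed PL $n$--manifold in $\Sym(n+1)$, where $n\ge 3$, is shown to come from an even triangulation with just one vertex for each orbit. In particular, a one-vertex even triangulation exists if and only if the fundamental group has a subgroup of index $n+1$. Even ideal triangulations are characterised in a similar way. In dimension 3, this settles three problems of Rubinstein and Tillmann and corrects their criterion for two vertices.
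\end{abstract}

\maketitle

\section{Introduction}

Fisk~\cite{Fisk} and Joswig~\cite{Joswig} study the monodromy that appears when one tries to colour the vertices of a triangulated $n$--manifold with $n+1$ colours. If all faces of codimension two have even degree, it is a homomorphism from the fundamental group to $\Sym(n+1)$. Rubinstein and Tillmann~\cite{RT} call such triangulations \emph{even}, allow them to be singular, and use this \emph{symmetric representation} to ask how few vertices they can have. For a closed, orientable 3--manifold $M$, they show that an even triangulation with one vertex forces $\pi_1(M)$ to map onto $C_2\times C_2$, $C_4$, $\Alt(4)$ or $\Sym(4)$, and that one with at most three vertices forces it to map onto $C_2$ or $C_3$. For irreducible $M$, they use Heegaard diagrams to obtain one vertex from a quotient $C_2\times C_2$ or $C_4$, and two vertices from a quotient $C_2$. The cases of $\Alt(4)$ and $\Sym(4)$ are left as problems.

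This paper determines, for every compact PL manifold of dimension $n\ge3$, which representations and which numbers of vertices occur together (Theorem~\ref{thm:main}). For a closed, connected manifold $M$ the answer is as follows. \emph{A homomorphism $\rho\colon\pi_1(M)\to\Sym(n+1)$ is the symmetric representation of an even triangulation with exactly $k$ vertices if and only if $\rho$ has at most $k$ orbits.} Neither orientability nor irreducibility is assumed. Moreover, the triangulation can be chosen without codimension-two faces of degree two, and with size linear in $k$ and in the size of a minimal triangulation of $M$. The theorem is stated in Section~\ref{sec:reps} and proved in Section~\ref{sec:existence}.

Section~\ref{sec:closed} contains the applications to closed manifolds. In particular, a closed 3--manifold $M$ has an even triangulation with exactly
$$
\left.\begin{array}{l}
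\text{three vertices}\\ \text{two vertices}\\ \text{one vertex}
\end{array}\right\}
\text{ if and only if $\pi_1(M)$ maps onto }
\left\{\begin{array}{l}
C_2\text{ or }C_3,\\ C_2\text{ or }C_3,\\ C_2\times C_2,\ C_4,\ \Alt(4)\text{ or }\Sym(4).
\end{array}\right.
$$
We also answer all three problems posed in \cite{RT}. The middle line disagrees with the necessary condition stated in \cite[\S4.1]{RT}, and Example~\ref{exa:lens} is a counterexample to that statement which can be checked by hand. Section~\ref{sec:ideal} treats ideal triangulations, including those of knot and link complements.

The closest earlier existence results, besides those of \cite{RT}, are the following. For the trivial representation of a closed manifold, the existence of a triangulation with $n+1$ vertices is Pezzana's theorem on crystallisations~\cite{Pezzana}; see \cite[\S2]{CCG} for its extension to manifolds with boundary. Izmestiev and Joswig~\cite{IJ} realise simple branched coverings of 3--manifolds with at most four sheets by simplicial triangulations, without control of the number of vertices. The lower bound by the number of orbits is elementary, and is implicit in \cite[\S2.3]{RT} and in recent work of Enami~\cite[\S2]{Enami}.

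Our proof first realises $\rho$ with many vertices, using the extension theorem for colourings of Izmestiev, Klee and Novik~\cite{IKN}. In crystallisation theory, surplus vertices are removed by cancelling dipoles~\cite{FG}, that is, by flattening embedded bipyramids. When $\rho$ is non-trivial, these bipyramids need not be embedded. We therefore replace a bipyramid by a block of $2n$ simplices, which merges the two apexes however the boundary is identified. The block is a stack of the 2--dipoles of \cite{FG}, and is an even, $n$--dimensional counterpart of the arch from the theory of special spines~\cite{Matveev}.

\section{Symmetric representations and vertices}
\label{sec:reps}

We begin with an example in \S\ref{subsec:example}. Conventions are fixed in \S\ref{subsec:colourings}, and the main theorem is stated in \S\ref{subsec:marked}.

\subsection{An example}
\label{subsec:example}

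A 3--cycle in $\Sym(4)$ has two orbits. If the orbits are the only obstruction, then every closed 3--manifold whose fundamental group maps onto $C_3$ has an even triangulation with two vertices. Here is an instance.

\begin{example}[The lens space $L(9,1)$]\label{exa:lens}
Divide the equator of a 3--ball into nine arcs by points $0,\ldots,8$. Gluing the upper hemisphere to the lower one with a twist of one step gives $L(9,1)$. Divide the upper 9--gon into the triangles
$$012,\quad 234,\quad 024,\quad 045,\quad 567,\quad 057,\quad 078,$$
carry this subdivision to the lower 9--gon by the gluing map, and cone to the centre of the ball. The result is a triangulation of $L(9,1)$ with 14 tetrahedra and two vertices. The equatorial edge has degree 18 and the six diagonals have degree 4. The numbers of upper triangles at $0,\ldots,8$ are $5,1,3,1,3,3,1,3,1$. The degree of a radial edge is the sum of two cyclically consecutive terms of this list, so the triangulation is even.
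\end{example}

\begin{remark}
The theorem in \cite[\S4.1]{RT} asserts that a closed, orientable 3--manifold with a two-vertex even triangulation has non-zero first homology with $\Z_2$ coefficients, or has fundamental group mapping onto $\Alt(4)$, or has a summand $L(3,1)$. None of these holds for $L(9,1)$. The last step of the proof given there cones a circle of three edges in the 3--fold cover to a vertex. However, edges that form a circle in the manifold need not form a closed path in the link of that vertex.
\end{remark}

\subsection{Triangulations and colourings}
\label{subsec:colourings}

We work in the PL category and use \cite{RS} for its basic facts. Throughout, $M$ is a compact, connected $n$--manifold with $n\ge3$ and boundary components $B_1,\ldots,B_b$, where $b\ge 0$. Let $\widehat M$ be obtained by coning each $B_i$ to a point $v_i$, and let $M^\circ=\widehat M\setminus\{v_1,\ldots,v_b\}$. We identify $\pi_1(M^\circ)$ with $\pi_1(M)$.

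A \emph{triangulation} $\tri$ of $M$ consists of finitely many $n$--simplices whose facets are identified in pairs by affine maps, together with a homeomorphism from the quotient to $\widehat M$ under which each $v_i$ is a vertex. As usual, the quotient map is required to be injective on the interior of each face. For $n=3$ this is automatic, since the midpoint of an edge glued to itself in reverse is not a manifold point. The vertices of the simplices before gluing are called \emph{corners}. The vertices $v_i$ are \emph{ideal} and all others are \emph{material}, and $\tri$ is an \emph{ideal triangulation} if it has no material vertices. The \emph{size} of $\tri$ is its number of $n$--simplices. The \emph{degree} of an $(n-2)$--face is its number of preimages in the disjoint union of the $n$--simplices, and $\tri$ is \emph{even} if all these degrees are even.

Lifting the simplices to the universal cover of $M^\circ$ and restoring their ideal corners gives a complex $\widetilde\tri$, again glued along facets, on which $\pi_1(M)$ acts. Its ideal vertices correspond to the boundary components of the universal cover of $M$, and so do not depend on $\tri$. For each $i$, fix one ideal vertex $\tilde v_i$ over $v_i$. Its stabiliser $\Gamma_i$ is a peripheral subgroup, namely an image of $\pi_1(B_i)$.

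A \emph{colouring} of a complex is a map from its vertices to $\{0,\ldots,n\}$ that gives different colours to the corners of each simplex. The following is a reformulation of \cite[\S2.3]{RT}.

\begin{lemma}[Colouring the universal cover]\label{lem:colouring}
The triangulation $\tri$ is even if and only if $\widetilde\tri$ has a colouring $c$. In this case $c$ is unique up to a permutation of the colours, and there is a homomorphism $\rho\colon\pi_1(M)\to\Sym(n+1)$ with $c(gx)=\rho(g)c(x)$ for all $g\in\pi_1(M)$ and all vertices $x$.
\end{lemma}

\begin{proof}
Colours on the corners of an $n$--simplex determine those on each neighbour. Transporting them once around an $(n-2)$--face of degree $d$ applies the $d$th power of the transposition of the two colours missing from that face. Degrees are the same in $\tri$ and $\widetilde\tri$, so evenness is necessary. It is sufficient because the dual 2--skeleton of $\widetilde\tri$ is simply connected: it is a deformation retract of the complement of the $(n-3)$--skeleton in a simply connected manifold. Uniqueness holds because the dual graph is connected, and comparing $c$ with $c\circ g$ defines $\rho(g)$.
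\end{proof}

Up to conjugacy, $\rho$ is the canonical symmetric representation of \cite{RT}.

\subsection{Marked representations}
\label{subsec:marked}

A \emph{marked representation} is a homomorphism $\rho\colon\pi_1(M)\to\Sym(n+1)$ together with colours $c_1,\ldots,c_b$ such that $\rho(\Gamma_i)$ fixes $c_i$. If $M$ is closed, it is just a homomorphism. An \emph{orbit} is an orbit of the image of $\rho$ on $\{0,\ldots,n\}$, and it is \emph{marked} if it contains some $c_i$.

A triangulation \emph{realises} the marked representation if $\widetilde\tri$ has a $\rho$--equivariant colouring with $c(\tilde v_i)=c_i$ for all $i$. By Lemma~\ref{lem:colouring}, a triangulation is even precisely when it realises some marked representation. The colours of the lifts of a vertex of $\tri$ then form an orbit, which we call the \emph{type} of the vertex.

\begin{theorem}\label{thm:main}
Let $M$ be a compact, connected PL $n$--manifold with $n\ge3$. Let $(\rho;c_1,\ldots,c_b)$ be a marked representation, and choose an integer $m_O\ge0$ for each orbit $O$. The following are equivalent.
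\begin{enumerate}
\item The marked representation is realised by an even triangulation having exactly $m_O$ material vertices of type $O$ for each $O$.
\item We have $m_O\ge1$ for each unmarked orbit $O$.
\end{enumerate}
Moreover, the triangulation in {\rm(1)} can be chosen so that each $(n-2)$--face has degree at least four and the size is at most $\kappa_n\,(t+\sum_O m_O)$. Here $t$ is the least size of any triangulation of $M$, and $\kappa_n$ depends only on $n$.
\end{theorem}

\section{Existence of even triangulations}
\label{sec:existence}

Fix a marked representation. We realise it in \S\ref{subsec:realise}, construct the arch in \S\ref{subsec:arch}, and use the arch to remove vertices in \S\ref{subsec:remove}. Vertices are added and degrees are raised in \S\ref{subsec:insert}, and the steps are assembled in \S\ref{subsec:proof}.

\subsection{Realising a representation}
\label{subsec:realise}

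We use the following case of \cite[Theorem 3.1]{IKN}, which strengthens earlier results of Fisk and of Izmestiev. \emph{Let $L$ be a finite simplicial complex of dimension at most $n$, and let $L_0$ be a subcomplex with a colouring. Then $L$ has an iterated stellar subdivision that contains $L_0$ as a subcomplex and to which the colouring extends.}

\begin{proposition}\label{pro:realise}
The marked representation is realised by a simplicial triangulation of size at most $a_nt$, where $a_n$ depends only on $n$.
\end{proposition}

\begin{proof}
Let $K$ be the second barycentric subdivision of a triangulation of size $t$. It is simplicial, and no edge joins two ideal vertices. Hence $\widetilde K$ is a simplicial complex, and every simplex of $\widetilde K$ other than an ideal vertex has trivial stabiliser.

Give $g\tilde v_i$ the colour $\rho(g)c_i$. This is well defined since $\rho(\Gamma_i)$ fixes $c_i$. Colour one lift of each material vertex arbitrarily and extend equivariantly. Now let $1\le k\le n$, and suppose that the $(k-1)$--skeleton of $\widetilde K$ has an invariant subdivision with an equivariant colouring. Choose one lift of each $k$--simplex of $K$. Cone its subdivided boundary to its barycentre, apply the quoted theorem relative to the boundary, and translate the result by $\pi_1(M)$, permuting the colours by $\rho$. Since the stabilisers are trivial, this extends the subdivision and the colouring to the $k$--skeleton. For $k=n$, the quotient is the required triangulation.

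To bound the size, fix one extension for each isomorphism type of coloured boundary. By induction on $k$, only finitely many types can occur for a given $n$, independently of $M$ and $\rho$.
\end{proof}

\subsection{Arches}
\label{subsec:arch}

Let $\Delta=[x_0,\ldots,x_n]$ have barycentric coordinates $y_0,\ldots,y_n$ and facets $F_i=\{y_i=0\}$. Put $D=F_1\cup\cdots\cup F_n$. For a non-negative PL function $f$ on a compact polyhedron $Y$, define
$$R(f,Y)=\{(y,s)\in Y\times\R : 0\le s\le f(y)\}.$$
The maps $y\mapsto(y,0)$ and $y\mapsto(y,f(y))$, and also their images, are called the \emph{floor} and the \emph{roof}.

\begin{lemma}\label{lem:regions}
Suppose $f$ and $g$ are non-negative PL functions on $Y$ with the same zeros, and $Y_0\subseteq Y$ is a compact subpolyhedron. Then there is a homeomorphism $R(f,Y)\to R(g,Y)$ that commutes with the floor and roof maps and takes $R(f,Y_0)$ to $R(g,Y_0)$.
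\end{lemma}

\begin{proof}
Triangulate $(Y,Y_0)$ simplicially so that $f$ and $g$ are affine on each simplex, and order the vertices. For each simplex $[u_0<\cdots<u_r]$ and each $k$ with $f(u_k)>0$, take the simplex spanned by
$$(u_0,0),\ \ldots,\ (u_k,0),\ (u_k,f(u_k)),\ \ldots,\ (u_r,f(u_r)).$$
Together with the floor, these give the usual staircase triangulation of $R(f,Y)$. It depends only on which vertices are zeros of $f$. So $(u,0)\mapsto(u,0)$ and $(u,f(u))\mapsto(u,g(u))$ define a simplicial isomorphism with the required properties.
\end{proof}

We describe three blocks as regions of this kind. Each is made from copies of $\Delta$, and all gluings within a block are by the identity map of a facet.

The \emph{bipyramid} $P$ consists of two copies of $\Delta$ glued along $F_0$. Let $z$ be the barycentre of $F_0$, and view $P$ as the convex hull of $F_0\times\{0\}$ and the apexes $(z,\pm1)$. Let $q\colon D\to F_0$ be the homeomorphism that is affine on each of $F_1,\ldots,F_n$, fixes $x_1,\ldots,x_n$ and sends $x_0$ to $z$. The map $(y,s)\mapsto(q(y),2s-y_0)$ gives an identification
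$$P=R(y_0,D),$$
under which the two copies of $D$ in $\partial P$ are the floor and the roof. The fibre over $x_0$ is the \emph{axis} joining the two apexes.

For $1\le j\le n$, the \emph{pillow} $Q_j$ consists of two copies $\Delta_j^-$ and $\Delta_j^+$ of $\Delta$ glued along $F_0$ and $F_j$. Its free facets form two copies of $D_j=\bigcup_{i\ne0,j}F_i$. Put $f_j=\min(y_0,y_j)$. We claim that there is an identification
$$Q_j=R(f_j,D_j),$$
under which the copies of $D_j$ in $\Delta_j^-$ and $\Delta_j^+$ are the floor and the roof. Let $e=[x_0,x_j]$, let $\eta$ be the opposite $(n-2)$--face, and let $w$ be the barycentre of $\eta$. Then $D_j$ is the join $e*\partial\eta$, and
$$Q_j=\big((e^-\cup e^+)*w\big)*\partial\eta,\qquad R(f_j,D_j)=R(f_j,e)*\partial\eta,$$
where $e^\pm$ are the two copies of $e$. After subdividing $e^\pm$ at their midpoints, the disc $(e^-\cup e^+)*w$ is a cone on a 4--cycle. So is the triangle $R(f_j,e)$, after subdividing its base at the midpoint and coning from an interior point. Take the simplicial isomorphism between these discs that sends $e^-$ to the floor and $e^+$ to the roof, fixing $x_0$ and $x_j$. Its join with the identity of $\partial\eta$ proves the claim.

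The \emph{arch} $A$ is obtained by stacking $Q_1,\ldots,Q_n$ as follows. For each $i\in\{1,\ldots,n\}$ and each pair $j<k$ of consecutive elements of $\{1,\ldots,n\}\setminus\{i\}$, glue the facet $F_i$ of $\Delta_j^+$ to the facet $F_i$ of $\Delta_k^-$. The arch has $2n$ simplices. For each $i$, two copies of $F_i$ remain free: a \emph{lower} one in some $\Delta_j^-$, and an \emph{upper} one in some $\Delta_k^+$.

\begin{lemma}[Shape of the arch]\label{lem:arch}
Let $f=f_1+\cdots+f_n$. There is an identification $A=R(f,D)$ under which the lower and upper free facets are the floor and the roof, and each corner $x_i$ is the point $(x_i,0)$. The zero set of $f$ in $D$ is $\{y_0=0\}\cup\{x_0\}$.
\end{lemma}

\begin{proof}
Map $Q_j=R(f_j,D_j)$ into $R(f,D)$ by
$$(y,s)\mapsto\big(y,\ s+f_1(y)+\cdots+f_{j-1}(y)\big).$$
Since $f_i$ vanishes on $F_i$, these maps respect the gluings and define a PL map $A\to R(f,D)$.

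Let $y\in F_i$. The fibres over $y$ of the pillows $Q_j$ with $j\ne i$ are glued end to end, and their union maps bijectively to the fibre of $R(f,D)$. If $Q_i$ also has a fibre over $y$, then $y\in F_k$ for some $k\ne0,i$, and this fibre is a single point because $f_i(y)=0$. The set $\{1,\ldots,n\}\setminus\{k\}$ has at least two elements, so this point is glued along $F_k$ to a point of another pillow. Hence the map is bijective, and so it is a homeomorphism. Finally, $f(y)=0$ if and only if $y_0=0$ or $y_1=\cdots=y_n=0$.
\end{proof}

\subsection{Removing vertices}
\label{subsec:remove}

Call a triangulation \emph{loopless} if no two facets of the same $n$--simplex are paired.

\begin{proposition}[Removing a vertex]\label{pro:remove}
Suppose $\tri$ is loopless and realises the marked representation. Let $w$ be a material vertex that is not the only vertex of its type. Then the marked representation is realised by a loopless triangulation $\tri'$ whose vertices are those of $\tri$ other than $w$, with unchanged types. The size of $\tri'$ exceeds that of $\tri$ by $2n-2$.
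\end{proposition}

\begin{proof}
We first find a bipyramid. Let $O$ be the type of $w$ and fix a colour $k\in O$. Label each $n$--simplex of $\widetilde\tri$ by the vertex of $\tri$ lying under its corner of colour $k$. Every vertex of type $O$ occurs as a label. As the dual graph is connected, there are two simplices glued along a facet whose labels are $w$ and some $v\ne w$. Their corners of colour $k$ must be the ones opposite that facet. Since $\tri$ is loopless, they project to distinct simplices $\sigma$ and $\sigma'$. Gluing these along this one facet gives a copy of $P$, whose free facets may be paired with each other or with facets of other simplices. Its axis is an embedded arc $\lambda$ in $\widehat M$ from $v$ to $w$.

Define $\tri'$ by replacing $P$ with $A$, using the floor and roof maps to transfer the face pairings, and let $Z$ be the quotient space. Each simplex of $A$ embeds in $A$, since the gluings in $A$ are identity maps. By Lemma~\ref{lem:arch}, the union of the floor and the roof of $A$ is $\partial P$ with its two apexes identified. So the identifications on old faces of positive dimension are unchanged in their interiors, and the interior of every face still embeds.

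Each gluing within $A$ is between different simplices. No two floor facets are paired, and no two roof facets are paired, as $\tri$ is loopless. No simplex of $A$ has both a floor facet and a roof facet. Hence $\tri'$ is loopless.

We next construct a homeomorphism $Z\to\widehat M$. On each simplex other than $\sigma$ and $\sigma'$, let $h$ be one minus the largest barycentric coordinate. On $P=R(y_0,D)$ and on $A=R(f,D)$, let $h(y,s)=1-\max_i y_i$. These formulae respect all face pairings, and so define PL functions $h$ on $\widehat M$ and on $Z$. The zero set in $Z$ is the set of vertices, and the zero set in $\widehat M$ is the union of the vertices and $\lambda$. For small $\varepsilon>0$, the sets $\{h\le\varepsilon\}$ are regular neighbourhoods of the zero sets. Denote the sets $\{h\ge\varepsilon\}$ by $X\subset\widehat M$ and $X'\subset Z$.

The polyhedron $Y=\{y\in D:\max_i y_i\le1-\varepsilon\}$ does not contain $x_0$, so $f$ and $y_0$ have the same zeros on $Y$. Lemma~\ref{lem:regions} gives a homeomorphism $R(f,Y)\to R(y_0,Y)$ that preserves the level set $\{h=\varepsilon\}$ and commutes with the floor and roof maps. It is therefore compatible with the face pairings, whatever they are. Together with the identity on the other truncated simplices, it defines a homeomorphism $\varphi\colon X'\to X$.

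Each component of $\{h\le\varepsilon\}$ in $Z$ is a cone from a vertex on its link. The link is connected, since corners are only identified through face pairings. The same holds in $\widehat M$, apart from the component $U$ containing $\lambda$. As $w$ is material, $\lambda\setminus\{v\}$ lies in the manifold $M^\circ$. So $U$ is obtained from a cone neighbourhood of $v$ by attaching an $n$--ball along an $(n-1)$--ball in the frontier. This does not change the homeomorphism type of the neighbourhood, and hence $U$ is also a cone from $v$ on its connected frontier. Thus $\varphi$ extends by coning to a homeomorphism $Z\to\widehat M$, which takes the vertices of $\tri'$ bijectively to the vertices of $\tri$ other than $w$. This makes $\tri'$ a triangulation of $M$.

It remains to colour $\widetilde\tri'$. The inclusion $X\to M^\circ$ induces an isomorphism of fundamental groups, because $n\ge3$, and $\varphi$ lifts block by block. So $\widetilde\tri'$ is obtained equivariantly from $\widetilde\tri$ by replacing each lift of $P$ with a copy of $A$. The two apexes of a lift of $P$ have the same colour. Give this colour to all corners $x_0$ in the corresponding copy of $A$, and give all corners $x_i$ with $i\ge1$ the colour that $x_i$ has in the lift of $P$. The result is a $\rho$--equivariant colouring of $\widetilde\tri'$. Each lift of $w$ has been merged with a lift of $v$ of the same colour, and no colour has changed. So the types and the colours $c_i$ are preserved.
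\end{proof}

\subsection{Adding vertices and raising degrees}
\label{subsec:insert}

Let $\sph$ be an even triangulation of $S^n$ and let $\delta$ be one of its $n$--simplices. By Lemma~\ref{lem:colouring}, $\sph$ has a colouring, so $\delta$ is embedded. The complement of its interior is a ball by Newman's theorem \cite[Corollary 3.13]{RS}. Given an $n$--simplex $\sigma$ of $\tri$ and any bijection between the corners of $\sigma$ and $\delta$, we may replace $\sigma$ by this ball. We call this \emph{inserting $\sph$ at $\sigma$}; it is a connected sum with $S^n$.

The result is a triangulation of $M$. It realises the same marked representation as $\tri$, since in each lift of $\sigma$ there is a unique way to permute the colours of $\sph$ so that they match. The vertices of $\sph$ outside $\delta$ become new material vertices, and the $(n-2)$--faces of $\sph$ outside $\delta$ keep their degrees. If an $(n-2)$--face of $\sigma$ is matched with a face of degree $d$ in $\sph$, then its contribution to the degree of its image in $\tri$ changes from $1$ to $d-1$.

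\begin{example}[Adding a vertex]\label{exa:add}
Let $\sph$ be the suspension of the double of an $(n-1)$--simplex. It has four $n$--simplices and $n+2$ vertices, and its two poles have the same colour. Inserting it increases the size by two and adds one material vertex. This vertex has the type of the corner of $\sigma$ that is matched with a pole. Since $\sigma$ has corners of all types, any type can be obtained.
\end{example}

The next proof uses \emph{dipole cancellation}~\cite{FG}. Suppose that a triangulation of a closed manifold has a colouring, and that two $n$--simplices share a facet $\tau$ and have distinct vertices opposite $\tau$. Deleting both simplices and pairing the freed facets according to their colours gives a coloured triangulation of the same manifold, in which these two vertices have merged. The degree of each $(n-2)$--face of $\tau$ drops by two. The other $(n-2)$--faces of the two simplices merge in pairs, with degrees $d$ and $d'$ giving degree $d+d'-2\ge\max(d,d')$. All other vertices and degrees are unaffected.

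\begin{lemma}[Spheres without faces of degree two]\label{lem:spheres}
For each $n\ge3$, there is an even triangulation $\sph_n$ of $S^n$ with $n+1$ vertices in which every $(n-2)$--face has degree at least four.
\end{lemma}

\begin{proof}
For $n=3$ we dualise a Heegaard diagram, as in \cite[\S4.3]{RT}. Apply two band sums to the standard genus two diagram of $S^3$ to obtain complete meridian systems $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ with algebraic intersection matrix $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. Enlarge the first system by a band sum $\alpha_3$ homologous to $\alpha_1+\alpha_2$, and the second by a band sum $\beta_3$ homologous to $\beta_1+\beta_2$. Each triple cuts the surface into two pairs of pants, and its discs cut the handlebody into two balls, with every disc meeting both balls. We have
$$(\alpha_i\cdot\beta_j)=\begin{pmatrix}1&1&2\\1&2&3\\2&3&5\end{pmatrix}.$$
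Isotope the two triples to meet transversely in as few points as possible.

The union of the six curves is connected, as all entries are non-zero. A simple closed curve in a complementary region lies in one of the pairs of pants bounded by the $\alpha_i$. It is not parallel to any $\alpha_i$, since it misses $\beta_1$. So it bounds a disc in that pair of pants, and by connectedness this disc misses all six curves. Hence all regions are discs. The surface and the six meridian discs therefore form a special polyhedron whose complement consists of four balls, and this is dual to a triangulation $\sph_3$ with four vertices (see \cite[\S1.1]{Matveev}).

The degree of the edge dual to a region is the number of its sides. This is even since the sides alternate between the two triples, and it is not two by minimality. The degree of the edge dual to a meridian disc is the number of crossings on its boundary. This is at least the corresponding row or column sum, which is $4$, $6$ or $10$, and it has the same parity. This proves the case $n=3$.

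Now let $n\ge4$. The suspension of $\sph_{n-1}$ is a coloured triangulation of $S^n$ with $n+2$ vertices. Its $(n-2)$--faces containing a pole inherit their degrees from $\sph_{n-1}$, and the others have degree four. Take two copies $H_0$ and $H_1$, coloured so that the poles of $H_k$ have colour $k$. Remove the interior of one $n$--simplex from each, and glue the resulting boundaries according to the colours. Call the common boundary the \emph{neck}. The $(n-2)$--faces in the neck have degree at least six, and all others have degree at least four. The only vertices outside the neck are one pole $p_0$ of $H_0$ and one pole $p_1$ of $H_1$.

For $k=0,1$, let $\tau_k$ be the facet in the neck that misses the colour $k$. The two vertices opposite $\tau_k$ are $p_k$ and the vertex of colour $k$ in the neck. The four $n$--simplices adjacent to $\tau_0$ and $\tau_1$ are distinct, since otherwise $\tau_0\cap\tau_1$ would have degree two in $H_0$ or $H_1$. Cancel the dipole at $\tau_0$. This merges only vertices of colour $0$, so we may then cancel the dipole at $\tau_1$. The result is a coloured triangulation $\mathcal R$ of $S^n$ with $n+1$ vertices. The cancellation at $\tau_k$ only lowers degrees of faces of $\tau_k$. So all degrees in $\mathcal R$ are at least four, except that the single face $\eta=\tau_0\cap\tau_1$ may have degree two.

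Finally, insert one copy of $\mathcal R$ into another. Use an $n$--simplex containing $\eta$ in each copy, and match the corners so that the two copies of $\eta$ are not identified. Each face along which the copies are joined then has degree at least $2+4-2=4$, and all other faces keep their degrees. The result has $n+1$ vertices and is the required $\sph_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proof}

Each $n$--simplex of $\widetilde\tri$ carries all colours, so each orbit is the type of some vertex. The type of $v_i$ is the orbit of $c_i$, so a vertex of unmarked type is material. Hence (1) implies (2).

Assume (2). The triangulation given by Proposition~\ref{pro:realise} is simplicial, and hence loopless. Apply Proposition~\ref{pro:remove} as often as possible. This takes at most $(n+1)a_nt$ steps, each of which adds $2n-2$ simplices. Afterwards there is no material vertex of marked type, and exactly one of each unmarked type. By (2), we can reach the numbers $m_O$ with at most $\sum_O m_O$ applications of Example~\ref{exa:add}. This proves (1).

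Now insert $\sph_n$ at every $n$--simplex of this triangulation. This adds no vertices and multiplies the size by a constant depending only on $n$. Each new $(n-2)$--face has degree at least four, and the degree of each old one is at least tripled. Both additional claims follow. \qed

\begin{remark}
The lower bound of four on the degrees cannot be raised in general. A triangulation of a closed 3--manifold with $s$ tetrahedra and $k$ vertices has $s+k$ edges, so its average degree is less than six.
\end{remark}

\section{Closed manifolds with few vertices}
\label{sec:closed}

In this section $M$ is closed, so all orbits are unmarked and all vertices are material. Each triangulation obtained below can be chosen to satisfy the bounds on degrees and size in Theorem~\ref{thm:main}.

\subsection{Arbitrary dimensions}

\begin{corollary}\label{cor:closed}
A closed, connected PL $n$--manifold $M$ with $n\ge3$ has an even triangulation with exactly $k$ vertices if and only if
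$$n+1=[\pi_1(M):G_1]+\cdots+[\pi_1(M):G_r]$$
for some $r\le k$ and some subgroups $G_1,\ldots,G_r$, which need not be distinct or proper. In particular, $M$ has an even triangulation with one vertex if and only if it has a connected covering space of degree $n+1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, such a triangulation exists if and only if $\pi_1(M)$ acts on a set of $n+1$ elements with at most $k$ orbits. Every action is a disjoint union of actions on cosets.
\end{proof}

\begin{example}
If $M$ has positive first Betti number, then $\pi_1(M)$ has subgroups of every finite index, so $M$ has an even triangulation with one vertex. The least number of vertices in an even triangulation of $\R P^n$ is $\lceil(n+1)/2\rceil$.
\end{example}

\subsection{Closed 3--manifolds}

\begin{corollary}\label{cor:three}
Let $M$ be a closed, connected 3--manifold.
\begin{enumerate}
\item $M$ has an even triangulation with one vertex if and only if $\pi_1(M)$ maps onto $C_2\times C_2$, $C_4$, $\Alt(4)$ or $\Sym(4)$.
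\item For $k=2$ and for $k=3$, $M$ has an even triangulation with exactly $k$ vertices if and only if $\pi_1(M)$ maps onto $C_2$ or $C_3$.
\item If $\pi_1(M)$ maps onto $C_3$, then $M$ has an even triangulation with two vertices $v$ and $v'$ in which each tetrahedron has one corner at $v$ and three at $v'$.
\end{enumerate}
In particular, the least number of vertices in an even triangulation of $M$ is $1$, $2$ or $4$.
\end{corollary}

\begin{proof}
The transitive subgroups of $\Sym(4)$ are isomorphic to the four listed groups or to the dihedral group of order eight. All five occur, and the dihedral group maps onto $C_2\times C_2$. This gives (1).

A representation with at most three orbits has non-trivial image. This image is soluble of order dividing $24$, so it maps onto $C_2$ or $C_3$. Conversely, the groups $\langle(01)(23)\rangle$ and $\langle(123)\rangle$ have two orbits each. This gives (2). For (3), use $\langle(123)\rangle$, and let $v$ and $v'$ be the vertices of types $\{0\}$ and $\{1,2,3\}$.
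\end{proof}

The problem in \cite[\S4.4]{RT} asks whether a quotient $\Alt(4)$ or $\Sym(4)$ guarantees an even triangulation with one vertex. By (1) it does, and in particular the binary tetrahedral and binary octahedral spaces have such triangulations.

The problem in \cite[\S4.3]{RT} asks whether a quotient $\Alt(4)$ guarantees a triangulation as in (3). It does, because $\Alt(4)$ maps onto $C_3$. This includes the generalised binary tetrahedral spaces singled out there.

The problem in \cite[\S4.2]{RT} asks whether an even triangulation with one vertex forces $H_1(M;\Z_2)\ne0$. The next example shows that it does not.

\begin{example}[Binary tetrahedral space]
The binary tetrahedral group $T$ maps onto $\Alt(4)$ and has abelianisation $C_3$. So $S^3/T$ has an even triangulation with one vertex, although $H_1(S^3/T;\Z_2)=0$.
\end{example}

We have made no attempt to keep $\kappa_n$ small, and the construction does not produce minimal examples.

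\begin{problem}
What is the least number of tetrahedra in an even triangulation of $S^3/T$ with one vertex?
\end{problem}

\section{Even ideal triangulations}
\label{sec:ideal}

Ideal triangulations are discussed in \cite{RT} through examples and a remark at the end of \cite[\S4.4]{RT}. Taking all $m_O=0$ in Theorem~\ref{thm:main} gives a complete criterion.

\begin{corollary}\label{cor:ideal}
Let $M$ be a compact, connected PL $n$--manifold with $n\ge3$ and $b\ge1$ boundary components. Then $M$ has an even ideal triangulation if and only if it has a marked representation all of whose orbits are marked. If $b=1$, this holds if and only if $\Gamma_1$ lies in a subgroup of index $n+1$ in $\pi_1(M)$. If $b\ge n+1$, it always holds.
\end{corollary}

\begin{proof}
Only the last two statements need comment. If $b=1$, the condition says that $\rho$ is transitive and that $\Gamma_1$ lies in the stabiliser of a colour. If $b\ge n+1$, take $\rho$ to be trivial and let $c_1,\ldots,c_b$ include all colours.
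\end{proof}

\begin{corollary}
The exterior of any link in $S^3$ with at least three components has an even ideal triangulation. The exterior of a knot in $S^3$ has one if and only if the knot group maps onto $\Alt(4)$, or maps onto $\Sym(4)$ with the meridian going to a transposition and the preferred longitude to the identity.
\end{corollary}

\begin{proof}
Links with at least four components are covered by Corollary~\ref{cor:ideal}. For three components, the restriction from $H^1(M;\Z_2)\cong\Z_2^3$ to $H^1(B_1;\Z_2)\cong\Z_2^2$ has non-zero kernel. So there is an epimorphism $\rho\colon\pi_1(M)\to\langle(01)\rangle$ that is trivial on $\Gamma_1$. The colours $(c_1,c_2,c_3)=(0,2,3)$ mark all three orbits.

For a knot, we need a transitive representation under which the meridian and the longitude have a common fixed point. The image of the meridian normally generates the image of $\rho$. This excludes $C_2\times C_2$ and the dihedral group, whose abelianisations are not cyclic. It also excludes $C_4$, whose generators have no fixed point.

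Under any epimorphism onto $\Alt(4)$, the meridian maps to a 3--cycle. The image of the longitude commutes with it, and so has the same fixed point. Under an epimorphism onto $\Sym(4)$, the image of the meridian is odd, so it has a fixed point precisely when it is a transposition, say $(01)$. The image of the preferred longitude is then even and commutes with $(01)$. It is therefore the identity or $(01)(23)$, and there is a common fixed point only in the first case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCG} M.\,R. Casali, P. Cristofori and C. Gagliardi, \emph{Crystallizations of compact 4-manifolds minimizing combinatorially defined PL-invariants}, arXiv:2004.07894.

\bibitem{Enami} K. Enami, \emph{Coloring monodromy and spanning quadrangulations of higher-dimensional even triangulations}, arXiv:2610.29737.

\bibitem{FG} M. Ferri and C. Gagliardi, \emph{Crystallisation moves}, Pacific J. Math. 100 (1982), 85--103.

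\bibitem{Fisk} S. Fisk, \emph{Geometric coloring theory}, Adv. Math. 24 (1977), 298--340.

\bibitem{IJ} I. Izmestiev and M. Joswig, \emph{Branched coverings, triangulations, and 3-manifolds}, Adv. Geom. 3 (2003), 191--225.

\bibitem{IKN} I. Izmestiev, S. Klee and I. Novik, \emph{Simplicial moves on balanced complexes}, Adv. Math. 320 (2017), 82--114; arXiv:1512.04384.

\bibitem{Joswig} M. Joswig, \emph{Projectivities in simplicial complexes and colorings of simple polytopes}, Math. Z. 240 (2002), 243--259.

\bibitem{Matveev} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, second edition, Springer, 2007.

\bibitem{Pezzana} M. Pezzana, \emph{Sulla struttura topologica delle variet\`a compatte}, Atti Sem. Mat. Fis. Univ. Modena 23 (1974), 269--277.

\bibitem{RS} C.\,P. Rourke and B.\,J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

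\bibitem{RT} J.\,H. Rubinstein and S. Tillmann, \emph{Even triangulations of $n$--dimensional pseudo-manifolds}, Algebr. Geom. Topol. 15 (2015), 2947--2982. Sections and statements are cited from arXiv:1406.1002.

\end{thebibliography}

\end{document}
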